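# The Marginal Number of Clusters under Microclustering Priors

Claude

*Autonomous unpublished manuscript*

## Abstract

Microclustering priors are often tuned through the distribution they induce on the number of clusters. For the exchangeable sequence of clusters (ESC) model with shifted negative binomial sizes, Natarajan et al. (2021) found this distribution exactly when the Beta hyperprior is uniform. Otherwise they gave an approximation with no error bound. We obtain an exact formula for all hyperparameters. We also find the total variation error of the approximation, with its leading constant. It has order $n^{-\eta}$, $n^{-1}\log n$ or $n^{-1}$ according as the Gamma shape $\eta$ is below, equal to or above one. We then allow an arbitrary prior on the cluster size distribution. Under finite variance we characterise when the rescaled number of clusters converges in total variation, and we show that no weaker moment condition will do.

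## 1 Introduction

A prior on partitions is hard to interpret directly, so it is commonly calibrated through the number of clusters. This is particularly natural in record linkage and in die studies of coinage, where there are many clusters and each is small. The ESC models of Betancourt et al. (2022) are designed for such problems. They draw a size distribution $\nu$ from a prior, draw cluster sizes independently from $\nu$, and condition on some initial run of sizes adding up to the sample size $n$.

There are two kinds of results on the number of clusters in these models: those conditional on $\nu$, and those in which $\nu$ is integrated out. The first kind is well developed. Betancourt et al. (2022) prove a law of large numbers, and Levin and Betancourt (2022) express the conditional distribution through Bell polynomials. For fixed $\nu$ the model is a Gibbs partition, and Stufler (2024) gives detailed limit theory for these.

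This paper concerns the second kind, which is the one needed to choose hyperparameters. The closest result, and the strongest we know of, is Proposition 1 of Natarajan et al. (2021). They take
$$\nu=1+\mathrm{NegBin}(r,p),\qquad r\sim\mathrm{Gamma}(\eta,\sigma),\qquad p\sim\mathrm{Beta}(u,v), \tag{1}$$
with $r$ and $p$ independent and $\sigma$ a rate parameter. They obtain the exact marginal distribution for $u=v=1$ and an approximation for other values. The proposition gives no bound on the error, and the approximation breaks down at the all-singleton partition when $\eta\le u$.

We strengthen this proposition in three ways. We remove the restriction $u=v=1$ from the exact formula. We determine the asymptotic error of the approximation for all hyperparameters. Finally, we show that the approximation is essentially a limiting density, and we prove the corresponding limit theorem for general ESC priors under the best possible moment condition.

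The last result is related to work on de Finetti's theorem. For exchangeable Bernoulli variables, Mijoule et al. (2016) and Dolera and Favaro (2020) give rates for the sample mean in Wasserstein and Kolmogorov distance. Like Mijoule et al., we compare with a Gaussian perturbation of the random limit. Our setting differs in the metric, in the conditioning, and in that the mean does not determine $\nu$.

Section 2 sets out the model and the results. Section 3 applies them to priors in current use, and Section 4 discusses their limitations. All proofs of the results in Section 2 are in the Supplementary Material, which forms Section 5.

## 2 Model

### 2.1 Prior on partitions

Let $\nu\sim P_\nu$ be a random distribution on the positive integers with $\nu(1)>0$ almost surely. Given $\nu$, let $n_1,n_2,\dots$ be i.i.d. from $\nu$. Put $T_K=n_1+\dots+n_K$, and let $E_n$ be the event that $T_K=n$ for some $K$. The ESC model conditions the joint law of $\nu$ and the sizes on $E_n$. The number of clusters $K_n$ therefore has marginal distribution
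$$\pi_n(K)=\frac{w_n(K)}{\Pr(E_n)},\qquad w_n(K)=\Pr(T_K=n),\qquad \Pr(E_n)=\sum_{K=1}^n w_n(K).$$
Let $\mu\in[1,\infty]$ be the mean of $\nu$, and let $X=1/\mu$.

In Sections 2.2 and 2.3 we assume (1) and write
$$m=n-K,\qquad s=u+v,\qquad c=1/B(u,v),\qquad \gamma_m=\Gamma(m+u)/m!.$$
Given $(r,p)$, we have $T_K-K\sim\mathrm{NegBin}(rK,p)$. Integrating out $p$ gives $w_n(K)=\mathbb E\,b_m(rK)$, where
$$b_m(a)=c\,\frac{(a)_m}{m!}B(m+u,a+v)=c\gamma_m\frac{\Gamma(a+v)}{\Gamma(a)}\frac{\Gamma(a+m)}{\Gamma(a+m+s)}. \tag{2}$$
Here $(a)_m$ is the rising factorial, and $m\mapsto b_m(a)$ is the beta negative binomial mass function. We use the confluent hypergeometric function
$$\Psi(\alpha,\beta,z)=\frac1{\Gamma(\alpha)}\int_0^\infty e^{-zt}t^{\alpha-1}(1+t)^{\beta-\alpha-1}\,dt$$
and set $\Lambda(z)=z^\eta\Psi(\eta,\eta,z)$, with $\Lambda(0)=0$.

### 2.2 Exact marginal distribution

The special function that appears when $u=v=1$ turns out to suffice in general.

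**Theorem 1.** *For all $\eta,\sigma,u,v>0$ and $1\le K\le n$,*
$$w_n(K)=\frac1{B(u,v)}\sum_{j=0}^\infty\frac{(-1)^{m+j}}{v+j}\binom{m+u-1}{j}\binom{v+j}{m}\,\Lambda\!\left(\frac{\sigma(v+j)}{K}\right), \tag{3}$$
*and the series converges absolutely.*

*If $u$ is an integer, the series stops at $j=m+u-1$. If $v$ is an integer as well, at most $u+v$ terms are nonzero, whatever the value of $n$.*

*If $u$ is not an integer, no finite sum $\sum_i\alpha_i\Lambda(\sigma y_i/K)$, with $\alpha_i\in\mathbb R$ and $y_i>0$ free of $\sigma$, equals $w_n(K)$ for all $\sigma$.*

*Proof.* See Section 5.1.

Write $\Lambda_k=\Lambda(\sigma k/K)$. For $u=v=1$, formula (3) reads $w_n(K)=\Lambda_{m+1}-\Lambda_m$, which is the exact formula of Natarajan et al. (2021). For $u=2$ and $v=1$ it reads
$$w_n(K)=(m+1)(2\Lambda_{m+1}-\Lambda_m-\Lambda_{m+2}).$$

When $u$ is not an integer the series converges only polynomially, and its terms may cancel. For computation we can instead use a sum of positive terms, obtained from the trapezoidal rule in $\log r$. Its relative error is controlled uniformly in $K$.

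**Proposition 2.** *For $0<h\le1$ and an integer $J\ge0$, let*
$$w_n^{h,J}(K)=\frac{h\sigma^\eta}{\Gamma(\eta)}\sum_{|j|\le J}\exp(\eta jh-\sigma e^{jh})\,b_m(Ke^{jh}).$$
*There is a constant $C$, depending only on $\eta,\sigma,u,v$, such that*
$$\max_{1\le K\le n}\left|\frac{w_n^{h,J}(K)}{w_n(K)}-1\right|\le C\left(e^{-2\pi/h}+n^{s+1}e^{-\eta Jh}\right).$$
*Hence $O(\log(1/\varepsilon)\log(n/\varepsilon))$ terms per value of $K$ give every $\pi_n(K)$ to relative accuracy $\varepsilon\le 1/2$.*

*Proof.* See Section 5.2.

### 2.3 Accuracy of the approximation

Replacing the two Gamma ratios in (2) by powers gives
$$\tilde b_m(a)=c\gamma_m\,a^v(a+m)^{-s},\qquad \tilde w_n(K)=\mathbb E\,\tilde b_m(rK).$$
Evaluating the expectation yields
$$\tilde w_n(K)=\frac{c\gamma_m}{\Gamma(\eta)}\times\begin{cases}\sigma^\eta\,\Gamma(\eta+v)K^{-\eta}m^{\eta-u}\,\Psi(\eta+v,\eta-u+1,\sigma m/K)&K<n,\\ \sigma^u\,\Gamma(\eta-u)\,n^{-u}&K=n,\ \eta>u.\end{cases}$$
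The normalisation $\tilde\pi_n$ of these weights is the approximation of Natarajan et al. (2021). If $\eta\le u$, the expectation at $K=n$ is infinite. In that case we use the exact weight there, by redefining $\tilde b_0=b_0$.

For $0<x<1$, put $\ell=1-x+rx$ and
$$g(x)=c(1-x)^{u-1}\,\mathbb E\left[(rx)^v\ell^{-s}\right].$$
We have $X=\{1+rp/(1-p)\}^{-1}$, and $p/(1-p)$ has density $cy^{u-1}(1+y)^{-s}$. A change of variables shows that $X$ has density $g(x)/x$, so $\int_0^1g=\mathbb EX$. Moreover,
$$\tilde w_n(K)=\gamma_m m^{1-u}\,\frac{g(K/n)}{n}\qquad(K<n). \tag{4}$$
Since $\gamma_mm^{1-u}\to1$, the approximation essentially evaluates the size-biased density of $X$ on a grid.

To describe its error, define
$$e_m=\int_0^\infty a^{\eta-1}\{b_m(a)-\tilde b_m(a)\}\,da\qquad(\eta<1),$$
$$g_1(x)=c(1-x)^{u-1}\,\mathbb E\left[(rx)^v\ell^{-s}\left\{\frac{v(v-1)}{2rx}-\frac{s(s-1)}{2\ell}\right\}\right]\qquad(\eta>1).$$

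**Theorem 3.** *For all $\eta,\sigma,u,v>0$, as $n\to\infty$,*
$$d_{TV}(\pi_n,\tilde\pi_n)\sim\frac1{2\,\mathbb EX}\times\begin{cases}\displaystyle n^{-\eta}\,\frac{\sigma^\eta}{\Gamma(\eta)}\Big(\sum_{m\ge0}|e_m|+\Big|\sum_{m\ge0}e_m\Big|\Big)&\eta<1,\\[2ex] \displaystyle \frac{\log n}{n}\,\sigma uv&\eta=1,\\[2ex] \displaystyle \frac1n\int_0^1\Big|g_1(x)-\frac{g(x)}{\mathbb EX}\int_0^1g_1\Big|\,dx&\eta>1.\end{cases}$$
*In every case the constant is finite and strictly positive.*

*Proof.* See Section 5.3.

The slow rate for $\eta<1$ comes from the event that $r$ is of order $1/n$. On this event almost all clusters are singletons, and $rK$ is too small for the Gamma ratios to behave like powers.

### 2.4 General cluster size priors

Now let $P_\nu$ be arbitrary, subject to $\Pr(\mu<\infty)>0$. Define the size-biased prior $P^*(d\nu)=X\,P_\nu(d\nu)/\mathbb EX$, and let $X^*$ have the law of $X$ under $P^*$. The *span* of $\nu\neq\delta_1$ is $d=\gcd\{k-1:\nu(k)>0\}$.

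To compare a discrete law with a continuous one, let $U$ be uniform on $(0,1)$ and independent of $K_n$. Then $(K_n-U)/n$ has the histogram density $n\pi_n(\lceil nx\rceil)$.

**Theorem 4.**

(a) *$\Pr(E_n)\to\mathbb EX$, and $K_n/n\to X^*$ in distribution.*

(b) *Suppose that $\nu$ has finite variance $P^*$-almost surely. Then $(K_n-U)/n\to X^*$ in total variation if and only if $X^*$ has a density and $d=1$ holds $P^*$-almost surely.*

(c) *Let $\chi\ge0$ be any function on the positive integers with $\chi(k)=o(k^2)$. There is a prior under which $\mu$ is uniform on $[3/2,5/2]$, $d=1$, and $\sum_k\chi(k)\nu(k)$ is bounded by a constant, and yet*
$$\limsup_{n\to\infty}d_{TV}\big((K_n-U)/n,\;X^*\big)=1.$$

*Proof.* See Section 5.4.

Part (a) is a direct consequence of the renewal theorem and the law of large numbers, as in Betancourt et al. (2022) for fixed $\nu$. The content lies in (b) and (c). Part (b) requires no integrability of the variance, no regularity of the density, and no restriction on how the shape of $\nu$ depends on its mean. Part (c) shows that no lower moment can replace the variance, even if that moment is uniformly bounded.

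## 3 Application to Standard ESC Priors

Betancourt et al. (2022) propose two models. In ESC-NB, $\nu$ is a negative binomial truncated to the positive integers, with Gamma and Beta priors on $r$ and $p$. In ESC-D, $\nu$ has an infinite-dimensional Dirichlet distribution centred at such a law.

**Corollary 5.** *The convergence $(K_n-U)/n\to X^*$ holds in total variation for ESC-NB and for ESC-D. It also holds for the shifted negative binomial model under any prior on $(r,p)$ for which $rp/(1-p)$ has a density.*

*Proof.* In all three models $\nu$ has full support, so $d=1$. The variance is finite almost surely. For ESC-D this holds because, given $(r,p)$, the expected second moment of $\nu$ equals that of the centring law.

It remains to show that $\mu$ has a density. In the shifted model this is assumed. In ESC-NB,
$$\mu=\frac{rp}{(1-p)\{1-(1-p)^r\}}$$
is a nonconstant analytic function of $p$ for each $r$. In ESC-D, given $(r,p)$, the weight $\nu(1)$ is Beta distributed and independent of the law $\nu(\,\cdot\mid k\ge2)$. If $\mu'\ge2$ is the mean of that law, then $\mu=\nu(1)+\{1-\nu(1)\}\mu'$, which has a density given $\mu'$. Now apply Theorem 4(b). ∎

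For large $n$, every prior probability concerning $K_n$ in these models can thus be approximated from the law of the mean cluster size alone. The size-biasing matters: $\mathbb EK_n/n$ tends to $\mathbb EX^2/\mathbb EX$, which exceeds $\mathbb EX$ unless $X$ is constant.

## 4 Discussion

For model (1), the marginal number of clusters is now available exactly for all hyperparameters, and the error of the earlier approximation is known to first order. That approximation is always consistent once its last weight is repaired, but it converges slowly when $\eta$ is small. Proposition 2 then provides an alternative.

The results have three limitations. Theorem 3 is asymptotic with the hyperparameters held fixed, so it does not cover hyperparameters that change with $n$, as in empirical Bayes procedures. We have not made the constant in Proposition 2 explicit. Theorem 4 gives no rate, and quantifying it for ESC-D would be a natural next step.

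## 5 Supplementary Material

In Sections 5.1–5.3, the letter $C$ and the constants implied by $\asymp$ depend only on $\eta,\sigma,u,v$. We often use $\gamma_m\asymp(m+1)^{u-1}$ and $\gamma_m\sim m^{u-1}$.

### 5.1 Proof of Theorem 1

Let $\beta_j=(-1)^j\binom{m+u-1}{j}$, so that $(1-q)^{m+u-1}=\sum_j\beta_jq^j$. For fixed $m$ we have $\beta_j=O(j^{-m-u})$. Termwise integration therefore gives
$$B(m+u,a+v)=\sum_{j\ge0}\frac{\beta_j}{a+v+j}.$$

Differentiate the binomial series $k\le m-1$ times and let $q\uparrow1$. The resulting series converges absolutely at $q=1$, and its sum is zero because $m+u-1-k>0$. Hence $\sum_j\beta_jQ(j)=0$ for every polynomial $Q$ of degree less than $m$. We apply this to
$$Q(j)=\frac{(a)_m-(-v-j)_m}{a+v+j},$$
which is such a polynomial, and is zero when $m=0$. Since $(-y)_m/m!=(-1)^m\binom ym$, equation (2) becomes
$$b_m(a)=c\sum_{j\ge0}(-1)^m\beta_j\binom{v+j}{m}\frac1{a+v+j}.$$
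The terms are $O(j^{-1-u})$ uniformly in $a>0$, so we may set $a=rK$ and take expectations term by term. The substitution $r=yt/K$ shows that
$$\mathbb E\,\frac{y}{rK+y}=\Lambda(\sigma y/K)\qquad(y>0), \tag{5}$$
and (3) follows.

If $u$ is an integer, then $\beta_j=0$ for $j>m+u-1$. If $v$ is an integer, then $\binom{v+j}m=0$ for $j<m-v$. When both are integers, at most $u+v$ indices remain.

Finally, suppose that a finite sum as in the statement equals $w_n(K)$ for all $\sigma$. By (5) and uniqueness of Laplace transforms, $b_m(a)=\sum_i\alpha_iy_i/(a+y_i)$, so $b_m$ is rational. But $b_m(a)\sim c\gamma_ma^{-u}$ as $a\to\infty$, so $u$ is an integer. ∎

### 5.2 Proof of Proposition 2

For fixed $\alpha,\beta>0$, Stirling's formula and compactness show that $|\Gamma(y+\alpha)/\Gamma(y+\beta)|$ is comparable to $(1+|y|)^{\alpha-\beta}$ on $\operatorname{Re}y\ge0$. Hence, uniformly in $m\ge0$ and $\operatorname{Re}z>0$,
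$$|b_m(z)|\asymp\gamma_m\frac{|z|}{m+|z|}(1+|z|)^{v-1}(1+m+|z|)^{1-s}. \tag{6}$$
In particular, $|b_m(z)|\asymp b_m(|z|)$ and $b_m(a/\cos1)\asymp b_m(a)$. Restricting to $1\le r\le2$ also gives
$$w_n(K)\ge C^{-1}\gamma_mK^vn^{-s}\ge C^{-1}n^{-s-1}. \tag{7}$$

We use Theorem 5.1 of Trefethen and Weideman (2014). Suppose $F$ is analytic on $|\operatorname{Im}t|<1$, tends to zero uniformly at infinity there, and satisfies $\int|F(t+iy)|\,dt\le M$ for $|y|<1$. Then
$$\Big|h\sum_{j\in\mathbb Z}F(jh)-\int_{\mathbb R} F\Big|\le \frac{2M}{e^{2\pi/h}-1}.$$

Take $F(t)=\sigma^\eta\Gamma(\eta)^{-1}\exp(\eta t-\sigma e^t)\,b_m(Ke^t)$, whose integral is $w_n(K)$. It is analytic in the strip and decays there, by (6) and the bound $b_m\le1$ on the positive axis. For $|y|<1$,
$$\int|F(t+iy)|\,dt\le C\int_0^\infty r^{\eta-1}e^{-\sigma r\cos1}\,b_m(Kr)\,dr\le Cw_n(K),$$
where the last step rescales $r$ by $\cos 1$. The infinite sum thus has relative error at most $Ce^{-2\pi/h}$.

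On the real line $F(t)\le Ce^{-\eta|t|}$, so the terms with $|j|>J$ contribute at most $Ce^{-\eta Jh}$. Dividing by (7) gives the stated bound. For the last assertion, take $1/h$ of order $\log(1/\varepsilon)$ and $Jh$ of order $\log(n/\varepsilon)$, and normalise the weights. ∎

### 5.3 Proof of Theorem 3

Put $D_m=b_m-\tilde b_m$ and
$$\Delta_n(K)=w_n(K)-\tilde w_n(K)=\frac{(\sigma/K)^\eta}{\Gamma(\eta)}\int_0^\infty a^{\eta-1}e^{-\sigma a/K}D_m(a)\,da. \tag{8}$$
We write $\|\Delta_n\|=\sum_K|\Delta_n(K)|$ and $\Sigma_n=\sum_K\Delta_n(K)$.

**Step 1: pointwise bounds.** The classical expansion
$$\frac{\Gamma(y+\alpha)}{y^\alpha\Gamma(y)}=1+\frac{\alpha(\alpha-1)}{2y}+O(y^{-2})\qquad(y\ge1)$$
(Tricomi and Erdélyi, 1951) gives, uniformly in $a\ge1$ and $m\ge1$,
$$D_m(a)=\tilde b_m(a)\left\{\frac{v(v-1)}{2a}-\frac{s(s-1)}{2(a+m)}+O(a^{-2})\right\}. \tag{9}$$
The same holds for $m=0$ if $\eta>u$, and otherwise $D_0=0$. So for $a\ge1$ and $M\ge1$,
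$$|D_m(a)|\le C\,\frac{\tilde b_m(a)}a,\qquad \sum_{0\le m\le M}|D_m(a)|\le \frac Ca\min\{1,(M/a)^u\}. \tag{10}$$
The second bound follows from $\sum_{m\le M}\gamma_m\le CM^u$ and $\sum_{m>a}a^vm^{-1-v}\le C$.

For $a<1$ and $m\ge1$, both $b_m(a)$ and $\tilde b_m(a)$ are at most $Cm^{-1-v}$, using (6) for the former. For $a<1$ and $\eta>u$, we have $|D_0(a)|\le Ca^{-u}$. Together with (10), these bounds give
$$|D_m(a)|\le Cm^{-1-v}(1+a)^{v-1}\qquad(m\ge1,\ a>0), \tag{11}$$
$$\int_0^1a^{\eta-1}|D_m(a)|\,da\le C(m+1)^{-1-v}\qquad(m\ge0). \tag{12}$$

**Step 2: small $K$.** Set $\rho=1$ if $\eta\ge1$. If $\eta<1$, fix $\rho$ with $\eta<\rho<\min(1,\eta+v)$. In both cases $v-\rho\ge v-1$ and $v-\rho>-\eta$. It follows that
$$\mathbb E(1+rK)^{v-1}\le\mathbb E(1+rK)^{v-\rho}\le CK^{v-\rho}.$$
By (11), for $0<\delta\le1/2$,
$$\sum_{K\le\delta n}|\Delta_n(K)|\le C\delta^{1+v-\rho}\,n^{-\rho}. \tag{13}$$

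**Step 3: $\eta<1$.** By (10) and (12), $\sum_m\int_0^\infty a^{\eta-1}|D_m(a)|\,da<\infty$. Apply dominated convergence to (8) for $K>n/2$, and use (13) for $K\le n/2$. This gives
$$\sum_{m=0}^{n-1}\Big|n^\eta\Delta_n(n-m)-\frac{\sigma^\eta}{\Gamma(\eta)}e_m\Big|\to0. \tag{14}$$

We show that $e_m\ne0$ for some $m\ge1$. With $y=a+m$, use
$$\frac{\Gamma(y)}{\Gamma(y+s)}=\frac1{\Gamma(s)}\int_0^\infty e^{-yt}(1-e^{-t})^{s-1}dt,\qquad y^{-s}=\frac1{\Gamma(s)}\int_0^\infty e^{-yt}t^{s-1}dt.$$
For $m\ge1$ these identities give
$$\frac{e_m}{\gamma_m}-\frac{e_{m+1}}{\gamma_{m+1}}=\frac c{\Gamma(s)}\int_0^\infty e^{-mt}(1-e^{-t})H(t)\,dt,$$
where
$$H(t)=(1-e^{-t})^{s-1}G(t)-\Gamma(\eta+v)\,t^{u-\eta-1},\qquad G(t)=\int_0^\infty a^{\eta-1}e^{-at}\frac{\Gamma(a+v)}{\Gamma(a)}\,da.$$
Since $\Gamma(a+v)/\Gamma(a)\le Ca(1+a)^{v-1}$, we have $G(t)=O(t^{-\eta-v})$ as $t\to0$ and $G(t)=O(t^{-\eta-1})$ as $t\to\infty$. Each of the two terms of $(1-e^{-t})H(t)$ is therefore $O(t^{u-\eta})$ near zero. This is integrable, so the interchange of integrals is justified.

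Suppose $e_m=0$ for all $m\ge1$. After the substitution $q=e^{-t}$, the finite signed measure $e^{-t}(1-e^{-t})H(t)\,dt$ becomes a measure on $[0,1]$ with all moments zero. Hence $H\equiv0$. But $H(t)\sim-\Gamma(\eta+v)t^{u-\eta-1}$ as $t\to\infty$, a contradiction.

**Step 4: $\eta=1$.** For $n/2<K<n$, write
$$\Delta_n(K)=\frac{\sigma}{Km}I(m,K),\qquad I(m,K)=m\int_0^\infty e^{-\sigma a/K}D_m(a)\,da.$$
By (12), the range $a<1$ contributes $O(m^{-v})$ to $I$. In the range $a\ge1$, substitute $a=mt$. By (10),
$$m^2|D_m(mt)|\le Ct^{v-1}(1+t)^{-s},$$
which is integrable. So $I$ is bounded. If $m\to\infty$ and $m/K\to0$, then (9) and dominated convergence give
$$I(m,K)\to\frac c2\{v(v-1)B(v,u)-s(s-1)B(v+1,u)\}=-\frac{uv}2.$$
Thus, uniformly for $\log n\le m\le n/\log n$,
$$\Delta_n(n-m)=-\frac{\sigma uv/2+o(1)}{nm}.$$

The other indices with $1\le m<n/2$ contribute $O(n^{-1}\log\log n)$ to $\|\Delta_n\|$. The index $m=0$ contributes $O(n^{-1})$, because $D_0$ is integrable by (10) and (12). The range $K\le n/2$ contributes $O(n^{-1})$ by (13). Therefore
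$$\|\Delta_n\|\sim|\Sigma_n|\sim\frac{\sigma uv}{2}\,\frac{\log n}n. \tag{15}$$

**Step 5: $\eta>1$.** Let $K=\lceil nx\rceil$ with $\delta\le x\le1-\delta$. For large $n$, (11) bounds $n^2|D_m(rK)|$ by a $\delta$-dependent multiple of $1+r^{v-1}$, which has finite expectation. By (9) and dominated convergence, $n^2\Delta_n(\lceil nx\rceil)\to g_1(x)$ boundedly on $[\delta,1-\delta]$.

The range $K\le\delta n$ is controlled by (13). At the other end, for $1/n\le\delta\le1/2$, equations (8), (10) and (12) give
$$n\sum_{m\le\delta n}|\Delta_n(n-m)|\le Cn^{1-\eta}+C\int_0^\infty t^{\eta-2}e^{-\sigma t}\min\{1,(\delta/t)^u\}\,dt.$$
The right side vanishes as $n\to\infty$ and then $\delta\to0$. Hence $g_1$ is integrable, by Fatou's lemma, and
$$n^2\Delta_n(\lceil nx\rceil)\to g_1(x)\quad\text{in }L^1(0,1). \tag{16}$$

We check that the continuous function $g_1/g$ is not constant. As $x\to0$,
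$$g(x)\sim c\,\mathbb E[r^v]\,x^v,\qquad g_1(x)=c\,x^{v-1}\left\{\tfrac12v(v-1)\,\mathbb E[r^{v-1}]+o(1)\right\}.$$
So the ratio is unbounded if $v\ne1$.

If $v=1$, the ratio is a nonzero multiple of $\mathbb E[r\ell^{-s-1}]/\mathbb E[r\ell^{-s}]$, which tends to one as $x\to0$. Since $\ell-1=(r-1)x$, constancy would force $\mathbb E[r(r-1)\ell^{-s-1}]=0$ for all $x\in(0,1)$. This is impossible, because the derivative of that expression in $x$ is $-(s+1)\,\mathbb E[r(r-1)^2\ell^{-s-2}]<0$.

**Step 6: normalisation.** We have the identity
$$\pi_n-\tilde\pi_n=\frac{\Delta_n-\Sigma_n\tilde\pi_n}{\Pr(E_n)}. \tag{17}$$
By Theorem 4(a), whose proof is independent of this section, $\Pr(E_n)\to\mathbb EX$. Since $\|\Delta_n\|\to0$, also $\sum_K\tilde w_n(K)\to\mathbb EX$. Equation (4) and Scheffé's lemma then give
$$n\tilde\pi_n(\lceil nx\rceil)\to g(x)/\mathbb EX\quad\text{in }L^1(0,1). \tag{18}$$

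For $\eta>1$, combine (16), (17) and (18). The constant is positive because $g_1/g$ is not constant.

For $\eta\le1$, Steps 3 and 4 show that all but $o(\|\Delta_n\|)$ of the mass of $|\Delta_n|$ lies in $m\le n/\log n$. By (18), $\tilde\pi_n$ gives this range vanishing mass. Consequently
$$\|\Delta_n-\Sigma_n\tilde\pi_n\|=\|\Delta_n\|+|\Sigma_n|+o(\|\Delta_n\|).$$
The result follows from (14), (15) and (17). ∎

### 5.4 Proof of Theorem 4

**Part (a).** Since $\nu(1)>0$, the renewal theorem of Erdős et al. (1949) gives $\Pr(E_n\mid\nu)\to X$, including when $\mu=\infty$. When $\mu<\infty$, the strong law shows that for each $\delta>0$,
$$\Pr\big(T_K=n\text{ for some }K\text{ with }|K/n-X|>\delta\;\big|\;\nu\big)\to0.$$
So for bounded continuous $f$ and almost every $\nu$,
$$\sum_Kf(K/n)\Pr(T_K=n\mid\nu)\to Xf(X).$$
Integrate over $\nu$ by bounded convergence, and divide by $\Pr(E_n)\to\mathbb EX$.

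**Part (b).** Fix $\nu$ with variance $0<\tau^2<\infty$ and span $d$. Let $Z$ be an independent standard normal variable with density $\phi$. Put $\theta=\tau X^{3/2}$ and
$$q_n(K)=\Pr\big(\lceil nX+\theta\sqrt nZ\rceil=K\mid\nu\big).$$
We claim that
$$\sum_{K\in\mathbb Z}\Big|\Pr(T_K=n\mid\nu)-Xd\,\mathbf 1\{d\mid n-K\}\,q_n(K)\Big|\to0, \tag{19}$$
where the first probability is zero unless $1\le K\le n$.

Gnedenko's local limit theorem (Petrov, 1975, Chapter VII, Theorem 1) states that, as $K\to\infty$ and uniformly in $n\equiv K\pmod d$,
$$\frac{\tau\sqrt K}d\Pr(T_K=n\mid\nu)=\phi\Big(\frac{n-K\mu}{\tau\sqrt K}\Big)+o(1).$$
The probability is zero for other $n$. Hence, uniformly on the window $|K-nX|\le R\sqrt n$, both terms in (19) equal
$$\frac{Xd\,\mathbf 1\{d\mid n-K\}}{\theta\sqrt n}\Big\{\phi\Big(\frac{K-nX}{\theta\sqrt n}\Big)+o(1)\Big\}.$$
Their absolute differences over the window sum to $o(1)$. The mass of each on the window tends to $X\Pr(|\theta Z|\le R)$. The total mass of each tends to $X$, by the renewal theorem for the first and a Riemann sum for the second. Letting $R\to\infty$ proves (19).

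*Sufficiency.* Suppose $X^*$ has a density and $d=1$. Then $P^*(\nu=\delta_1)=0$, so $\tau>0$ almost surely under $P^*$. We integrate (19), which is bounded by 2, and note that distributions with $\mu=\infty$ contribute $o(1)$. This gives
$$d_{TV}(K_n,\lceil nY_n\rceil)\to0,\qquad Y_n=X+\theta Z/\sqrt n\ \text{ with }\nu\sim P^*.$$

We next show that $Y_n\to X^*$ in total variation. Round $\theta$ down to an integer power of $1+\delta$. Conditioning on $\nu$ shows that this changes the law of $Y_n$ by at most
$$\sup_{1\le t\le1+\delta}d_{TV}\big(N(0,1),N(0,t^2)\big),$$
which does not depend on $n$ and vanishes as $\delta\to0$.

The rounded variable takes countably many values $t$. On the event that it equals $t$, the variable $X$ has a subprobability density $f_t$. The convolution of $f_t$ with $N(0,t^2/n)$ tends to $f_t$ in $L^1$. Summing over $t$ by dominated convergence, and then letting $\delta\to0$, gives $Y_n\to X^*$ in total variation.

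The randomised map $y\mapsto(\lceil ny\rceil-U)/n$ does not increase total variation distance. Applied to $X^*$, it replaces the density by its averages over cells of length $1/n$, and these converge to the density in $L^1$. Sufficiency follows.

*Necessity.* A total variation limit of laws with densities has a density. So $X^*$ has one, and again $\tau>0$ almost surely under $P^*$. Fix an integer $k\ge2$. Total variation convergence gives
$$\Pr(k\text{ divides } n-K_n)=\Pr(k\text{ divides } n-\lceil nX^*\rceil)+o(1)\to1/k,$$
where the limit follows by approximating the density in $L^1$ by continuous functions.

On the other hand, by (19) and bounded convergence, the same probability tends to the $P^*$-expectation of $d/\operatorname{lcm}(d,k)=\gcd(d,k)/k$. Thus $\gcd(d,k)=1$ almost surely for every $k$, and so $d=1$.

**Part (c).** The idea is to let very rare large clusters carry the fine digits of $\mu$. At suitable sample sizes those clusters are not seen, and $K_n$ concentrates near a sparse grid.

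Let $\bar\chi(k)=\sup_{i\ge k}\chi(i)/i^2$, which tends to zero. We choose integers $A_j,N_j$ recursively and put
$$h_j=A_j/N_j,\qquad L_j=A_j^2N_j,\qquad M_j=2+\sum_{i<j}L_i.$$
Start with $A_1=N_1=2$. For $j\ge2$, let $A_j=4^jM_j$, and let $N_j$ be a multiple of $2A_j/h_{j-1}$ so large that $N_j>N_{j-1}$ and
$$A_j^3\,\bar\chi(L_j)\le2^{-j}.$$
Then $1/h_j$ is an integer, $h_{j-1}/h_j$ is an even integer, and $L_j\ge M_j$.

Let $Y$ be uniform on $[0,1)$ and put $y_j=h_j\lfloor Y/h_j\rfloor$. Then $y_1=0$, $y_j\to Y$ and $0\le y_{j+1}-y_j<h_j$. Given $Y$, let $\nu$ be the law of
$$S=\xi_0+\sum_{j\ge1}L_j\xi_j.$$
Here the $\xi_j$ are independent, $\xi_0$ is uniform on $\{1,2\}$, and for $j\ge1$ the variable $\xi_j$ is Bernoulli with
$$\Pr(\xi_j=1\mid Y)=\frac{y_{j+1}-y_j}{L_j}\le\frac{h_j}{L_j}=\frac1{A_jN_j^2}.$$
These probabilities are summable and less than one. So $S$ is finite and $\nu(1)=\nu(2)>0$, which gives $d=1$. The mean of $\nu$ is $3/2+Y$.

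If $j\ge1$ is the last index with $\xi_j=1$, then $L_j\le S\le2L_j$. Since $h_jL_j=A_j^3$,
$$\sum_k\chi(k)\nu(k)\le\max\{\chi(1),\chi(2)\}+4\sum_{j\ge1}A_j^3\,\bar\chi(L_j),$$
and the right side is a finite constant.

Now take $n=N_j^2$ and generate the first $n$ sizes in this way. The probability that any of them has $\xi_i=1$ for some $i\ge j$ is at most $\sum_{i\ge j}1/A_i$, which tends to zero. If those terms are deleted, the sizes are bounded by $M_j$ and have conditional mean $3/2+y_j$. By Kolmogorov's inequality, with probability tending to one,
$$\max_{K\le n}\big|T_K-K(3/2+y_j)\big|\le2^jM_jN_j.$$
Since $\Pr(E_n)\to\mathbb EX>0$, this remains true conditionally on $E_n$. In that case $K_n$ lies within $2^jM_jN_j$ of $n/(3/2+y_j)$.

The variable $y_j$ takes $N_j/A_j$ values. So, with probability tending to one, $K_n$ belongs to a deterministic set of at most
$$3\cdot2^jM_jN_j\cdot\frac{N_j}{A_j}=3\cdot2^{-j}\,n$$
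integers. Thus $(K_n-U)/n$ concentrates on a set whose Lebesgue measure tends to zero. As $X^*$ has a density, the total variation distance tends to one along $n=N_j^2$. ∎
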